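\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\mathbb E^h}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rf}{\mathbf f}
\newcommand{\rg}{\mathbf g}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title[Non-vanishing of Rankin-Selberg $L$-functions]{Non-vanishing of Rankin-Selberg $L$-functions without the Riemann hypothesis}
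\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the central values of the Rankin-Selberg $L$-functions $L(s,f\ot g)$ when both holomorphic newforms $f$ and $g$ vary. With no unproved hypothesis, we show that at least $7/8$ of the level one convolutions, ordered by analytic conductor, do not vanish at the central point. The proportion is at least $19/27$ when the pairs are ordered by weight, and at least $37/64$ when $f$ and $g$ have fixed weights and the same large prime level. In each case the central values carry at least the same proportion of the Gaussian mass predicted by Keating and Snaith. Lower bounds of this kind were obtained by Shashkov under the Generalized Riemann Hypothesis. The main ingredient is an asymptotic formula for the twisted second moment. When the difference of the weights is bounded, it holds for twists almost as large as the conductor.
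\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KaS} models the zeros near $s=1/2$ in a family of $L$-functions by the eigenvalues near $1$ of a classical compact group. When the group is symplectic, it implies that almost all central values are nonzero. Keating and Snaith \cite{KeS} conjectured further that their logarithms are normally distributed. There are two standard routes to partial results. The 1-level density gives a proportion of non-vanishing, but only under the Generalized Riemann Hypothesis (GRH), because the argument needs the zeros to lie on the critical line. Mollified moments give unconditional results, but they require asymptotic formulas with long twists.

We are concerned with the convolutions $L(s,f\ot g)$, where $f\in H^*_{k_1}(N)$ and $g\in H^*_{k_2}(N)$. Here $H_k^*(N)$ is the set of normalized newforms of even weight $k$ on $\Gamma_0(N)$, and $N$ is $1$ or a prime. The analytic conductor is
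\[
R=\begin{cases}N^2(k_1^2-k_2^2)^2&k_1\ne k_2\\ N^2k_1^2&k_1=k_2.\end{cases}
\]
Assuming GRH, Shashkov \cite{Sha} computed the 1-level density of these symplectic families. He deduced a non-vanishing proportion of at least $3/4$ when the weights grow with bounded difference, and $1/4$ in general. For fixed weights and $N\to\infty$ he obtained $21/25$ if $k_1\ne k_2$ and $645/841$ if $k_1=k_2$. The method of Radziwi{\l}{\l} and Soundararajan \cite{RS2}, which also needs GRH, turns these into lower bounds in the Keating-Snaith conjecture; see also \cite{LS}.

Without GRH, positive proportions are known when one of the forms is fixed. Kowalski, Michel and VanderKam \cite{KMV} treated the level aspect, and Wang and Wang \cite{WW} recently obtained the proportion $0.3315\ldots$ on average over the weight. When both forms have the same large weight $k$, Hamieh and Tanabe \cite{HT} obtained a proportion $(\log k)^{-c}$ in the setting of Hilbert modular forms. In symplectic families of lower degree, Soundararajan \cite{Sou} proved the proportion $7/8$ for quadratic Dirichlet $L$-functions. Khan \cite{Kha} proved $19/27$ for symmetric squares, and this was raised to $0.7669\ldots$ in \cite{BF}.

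We study three families of pairs $(f,g)$. To each we attach a parameter $Q$, which is about $\sqrt R$ for a typical pair, an exponent $\theta_0$, and the constant $c_0=1-(1+\theta_0)^{-3}$.
\[
\begin{array}{llccc}
 & \text{family} & Q&\theta_0&c_0\\[2pt]
\text{(I)}& N=1,\quad k_2\le K,\quad k_1-k_2\ge 0\text{ fixed}\quad & K&1&7/8\\
\text{(II)}& N=1,\quad k_1,k_2\le K & K^2&1/2&19/27\\
\text{(III)}& N\text{ prime},\quad k_1,k_2\ge2\text{ fixed} & N&1/3&37/64
\end{array}
\]
Let $\PP$ be the uniform probability measure on the family. All limits are taken as $Q\to\infty$.

\begin{thm}\label{thm:main}
In each of the three families,
\[
\liminf\ \PP\big(L(1/2,f\ot g)\ne0\big)\ge c_0.
\]
More precisely, if $\eta_Q\to0$, then a proportion at least $c_0-o(1)$ of the functions $L(s,f\ot g)$ have no zero in the disc $|s-1/2|\le\eta_Q/\log Q$.
\end{thm}

When the level one convolutions are ordered by conductor, most of them have a small difference of weights. This gives the following.

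\begin{corr}\label{cor:cond}
As $X\to\infty$, at least $7/8-o(1)$ of the pairs of level one eigenforms with $R\le X$ satisfy $L(1/2,f\ot g)\ne0$.
\end{corr}

We also obtain the corresponding part of the Keating-Snaith conjecture. Let $\cN$ be the standard Gaussian measure, and set
\[
\mathcal T(f,g)=\frac{\log|L(1/2,f\ot g)|-\frac12\log\log Q}{\sqrt{\log\log Q}},
\]
with $\log0=-\infty$. Replacing $Q$ by $R$ here does not affect the next statement.

\begin{thm}\label{thm:KS}
In each of the three families, for all real $a<b$,
\[
\liminf\ \PP(a<\mathcal T<b)\ge c_0\,\cN(a,b),\qquad \limsup\ \PP(\mathcal T>a)\le\cN(a,\infty).
\]
\end{thm}

\begin{rem}
The constants in (I) and (II) exceed the conditional values $3/4$ and $1/4$ of \cite{Sha}, although those hold without averaging over the weights. Family (III) is exactly the equal level family of \cite{Sha}, and there our constant is smaller than the conditional one. We do not reach the conjectured value $c_0=1$, we do not determine the sign of the central values, and we do not treat distinct levels.
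\end{rem}

The proofs rest on Proposition \ref{prop:second}, which evaluates the second moment with twists up to $Q^{2\theta_0-\eta}$. Two applications of the Petersson formula produce products of Kloosterman sums to moduli $c_1$ and $c_2$. A Voronoi formula splits their contribution into polar terms and a dual sum. The polar terms complete the main term, and we evaluate them with the Mellin transform of a product of Bessel functions, as in \cite{KMV} and \cite{Sha}. The key point for the dual sum is that the products of its frequencies lie in one coset of $(c_1c_2)^{-1}\Z$. In (III) this sparsity is enough. In (I) and (II) the average over the weights also concentrates the Bessel transforms, so that the dual sum is negligible in (I) and reduces to a thin set of terms in (II).

The paper is organized as follows. Section \ref{sec:prelim} collects the tools we need, and Section \ref{sec:moments} states the moment formulas. We apply the Petersson formula in Section \ref{sec:pet}, bound the dual sums in Section \ref{sec:kloos}, and evaluate the polar terms in Section \ref{sec:polar}. Section \ref{sec:moll} computes the mollified main terms. In Section \ref{sec:proofs} we remove the harmonic weights and prove the theorems.

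\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and record the facts about cusp forms and Bessel functions used later.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\cL=\log Q$. The number $\eta>0$ is fixed, and $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on these and on all other fixed data. A quantity is \emph{negligible} if it is $O(Q^{-A})$ for every $A$. By symmetry we take $k_1\ge k_2$, and we put
\[
\delta=k_1-k_2,\qquad \kappa=(k_1+k_2-1)/2 .
\]
We use Deligne's bound $|\lambda_f(n)|\le\tau(n)$ for the Hecke eigenvalues without comment.

Fix a nonzero smooth function $h\ge0$, with compact support in $(0,\infty)$ in case (I) and in $\{t_1>t_2>0\}$ in case (II). Let $\langle\,\cdot\,\rangle$ be the normalized average over the even weights, taken against $h(k_2/K)$ in (I) and $h(k_1/K,k_2/K)$ in (II). In (III) there is no such average. With $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$, the harmonic average is
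\[
\Eh[\Psi]=\Big\langle\sum_{f\in H_{k_1}^*(N)}\sum_{g\in H_{k_2}^*(N)}\omega_f\omega_g\Psi(f,g)\Big\rangle .
\]

\subsection{Convolution $L$-functions}
Put $\varsigma=0$ if $N=1$, and $\varsigma=N\lambda_f(N)\lambda_g(N)=\pm1$ otherwise. Then
\[
L(s,f\ot g)=(1+\varsigma N^{-s})\,\zeta(2s)\sum_{n\ge1}\lambda_f(n)\lambda_g(n)n^{-s}.
\]
For prime $N$ this differs from the series in \cite{Sha} by the factor $(1-\varsigma N^{-s})^{-1}$, which does not affect our theorems. Set
\[
\gamma(w)=\Big(\frac N{4\pi^2}\Big)^w\frac{\Gamma(\frac{1+\delta}2+w)\,\Gamma(\kappa+w)}{\Gamma(\frac{1+\delta}2)\,\Gamma(\kappa)},\qquad \xi(w)=\gamma(w)L(\tfrac12+w,f\ot g).
\]
The function $\xi$ is even, and it is entire except for simple poles at $\pm1/2$ when $f=g$; see \cite{Li}. By Stirling's formula, $\gamma(w)\ll Q^{\Re w}e^{O(|w|)}$ for $\Re w$ positive and bounded, or close to $-1$. The same bound holds after applying powers of $K\partial/\partial k$, where $k$ is a weight being averaged.

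\subsection{Petersson trace formula}
We use the generalized Kloosterman sum (see \cite{BKV})
\begin{equation}\label{eq:T}
T(l,m,n;c)=\sum_{\substack{x,y\ (c)\\ xy\equiv l\ (c)}}e\Big(\frac{mx+ny}c\Big)=\sum_{d\mid(l,m,c)}d\,S\Big(\frac{lm}{d^2},n;\frac cd\Big).
\end{equation}
To get the second expression, sort the terms by $d=(y,c)$ and sum over $x$. Let $D(l,m,n)$ be the number of $d\mid(l,m)$ with $n=lm/d^2$. For $(l,N)=1$, the Hecke relations and the Petersson formula \cite[Theorem 3.6]{Iwa} give
\begin{equation}\label{eq:pet}
\sum_{f\in H_k^*(N)}\omega_f\lambda_f(l)\lambda_f(m)\lambda_f(n)=D(l,m,n)+\Delta'(l,m,n)-\Delta^{\rm old}(l,m,n),
\end{equation}
where $\Delta^{\rm old}$ is the contribution of the oldforms and
\[
\Delta'(l,m,n)=2\pi i^k\sum_{N\mid c}\frac{T(l,m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{lmn}}c\Big).
\]
Put $\mathfrak g=\sqrt{(m,N)(n,N)}$. Weil's bound and \eqref{eq:T} show that
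\begin{equation}\label{eq:weil}
\sum_{N\mid c}\frac{|T(l,m,n;c)|}c\Big(\frac{\sqrt{lmn}}c\Big)^{1/2+\eps}\ll\frac{\mathfrak g\,(lmn)^{1/4+\eps}}N .
\end{equation}
There are no oldforms when $N=1$. When $N$ is prime and $k$ is fixed, the old space is spanned by $F(z)$ and $N^{k/2}F(Nz)$ for $F\in H_k^*(1)$. These two forms have norm $\asymp\sqrt N$, and the cosine of the angle between them is $\lambda_F(N)\sqrt N/(N+1)$; see \cite[Section 2]{ILS}. Hence
\begin{equation}\label{eq:old}
\Delta^{\rm old}(l,m,n)\ll\mathfrak g\,(lmn)^\eps N^{-1}.
\end{equation}
We also need the large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI}:
\begin{equation}\label{eq:LS}
\sum_{k\le K}(k-1)\sum_{f\in H_k^*(N)}\omega_f\Big|\sum_{Y<n\le2Y}b_n\lambda_f(n)\Big|^2\ll\Big(K^2+\frac{Y^{1+\eps}}N\Big)\sum_n|b_n|^2 .
\end{equation}

\subsection{Averages of Bessel functions}
We have $|J_n(y)|\le(e|y|/2n)^n$. Thus for $n\asymp K$, the value $J_n(y)$ is negligible unless $|y|\gg K$. The first part of the next lemma is a form of \cite[Lemma 5.8]{Iwa}.

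\begin{lemma}\label{lem:bessel}
Let $H$ be smooth and supported on $t\asymp K$, with $H^{(j)}\ll_jK^{-j}$. Let $y>0$ and $y_1,y_2\ne0$ be real and of size at most $K^{O(1)}$. For a fixed integer $\delta\ge0$ put
\[
C(y_1,y_2)=\sum_{n\in\Z}H(n)J_{n+\delta}(y_1)J_n(y_2).
\]
\begin{enumerate}
\item We have $\sum_{n\ \mathrm{odd}}H(n)i^nJ_n(y)=e^{iy}W_+(y)+e^{-iy}W_-(y)$ with $(y\partial_y)^jW_\pm\ll Ky^{-1/2}$. The functions $W_\pm$ are negligible for $y\le K^{2-\eta}$.
\item If $|1/y_1-1/y_2|\ge K^{-2+\eta}$, then $C(y_1,y_2)$ is negligible.
\item We have $(y\partial_y)^jC(y,y)\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H(t)=\int\widehat H(\phi)e^{it\phi}d\phi$, so that $\widehat H^{(j)}(\phi)\ll K^{1+j}(1+K|\phi|)^{-A}$. All moments of $\widehat H$ vanish, since $H$ vanishes near $0$. Suppose that $\Psi$ is entire, and bounded by $K^{O(1)}$ on $\R$ and on the disc $|\phi|\le K^{-1+\eta/2}$. On $|\phi|\le K^{-1+\eta/4}$ it differs from its Taylor polynomial of degree $J$ by $O(K^{O(1)-J\eta/4})$. Therefore $\int\widehat H\Psi$ is negligible.

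The identity $e^{iy\cos\phi}=\sum i^nJ_n(y)e^{in\phi}$ gives the decomposition in (1), with
\[
W_\pm(y)=\pm\frac12\int\widehat H(\phi)e^{\mp iy(1-\cos\phi)}d\phi .
\]
For $y\le K^{2-\eta}$ the exponential is bounded on the disc, so $W_\pm$ is negligible. For the derivatives, cut off smoothly to $|\phi|\le1$ at negligible cost. On the exponential, $y\partial_y$ acts as $\tan(\phi/2)\partial_\phi$, and the adjoint of this operator preserves the bounds for $\widehat H$. The second derivative test then gives $Ky^{-1/2}$.

By Graf's addition theorem \cite[Section 11.3]{Wat}, $C(y_1,y_2)=\int\widehat H\Psi$ with
\[
\Psi(\phi)=(y_1-y_2e^{-i\phi})^\delta\,\frac{J_\delta(\rho)}{\rho^\delta},\qquad\rho^2=(y_1-y_2)^2+4y_1y_2\sin^2(\phi/2).
\]
Choose $\Re\rho\ge0$. Under the hypothesis of (2), on the disc we have
\[
|\Im\rho|\le\big|\rho-|y_1-y_2|\big|\le\frac{4|y_1y_2\sin^2(\phi/2)|}{|y_1-y_2|}\ll1 .
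\]
Since $|J_\delta(\rho)\rho^{-\delta}|\le e^{|\Im\rho|}$, this proves (2). When $y_1=y_2=y$ we have $\Psi=i^\delta e^{-i\delta\phi/2}J_\delta(2y\sin(\phi/2))$. Here $y\partial_y$ acts on the Bessel function as $2\tan(\phi/2)\partial_\phi$, and integrating by parts as before proves (3).
\end{proof}

\section{The twisted moments}\label{sec:moments}

In this section we describe the main terms by means of a random model and state the moment formulas.

Let $\rf_p,\rg_p$ be independent Haar distributed elements of $SU(2)$, one pair for each prime, and let $\E$ denote expectation. Define multiplicative functions by $\lambda_\rf(p^j)=\tr\operatorname{Sym}^j\rf_p$, and likewise for $\rg$. They satisfy the Hecke relations and $\E\,\lambda_\rf(m)\lambda_\rf(n)=1_{m=n}$. With $a_p=\lambda_\rf(p)\lambda_\rg(p)$, the local factor $L_p(s)=\det(1-p^{-s}\rf_p\ot\rg_p)^{-1}$ satisfies
\begin{equation}\label{eq:Lp}
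L_p(s)^{-1}=1-a_pp^{-s}+\big(\lambda_\rf(p^2)+\lambda_\rg(p^2)\big)p^{-2s}-a_pp^{-3s}+p^{-4s},
\end{equation}
and $\prod_pL_p(s)=\zeta(2s)\sum_n\lambda_\rf(n)\lambda_\rg(n)n^{-s}$.

Let $\Phi$ be a continuous function of finitely many $\rf_p,\rg_p$. For $j\in\{0,1,2\}$ and $\Re w_a>1/2$, set
\[
\cZ_j(w_1,\dots,w_j;\Phi)=\E\Big[\Phi\prod_{a=1}^j\prod_pL_p(\tfrac12+w_a)\Big].
\]
By independence and orthogonality, this is $\prod_{a\le a'}\zeta(1+w_a+w_{a'})$ times a function which is holomorphic for $\Re w_a>-1/2$. The main term predicted by the recipe of \cite{CFKRS} is
\[
\cM_j(w_1,\dots,w_j;\Phi)=\sum_{\pm}\gamma(\pm w_1)\cdots\gamma(\pm w_j)\,\cZ_j(\pm w_1,\dots,\pm w_j;\Phi),
\]
where the sum has $2^j$ terms. Near $0$ the terms have at most simple poles along $w_a=0$ and $w_1=\pm w_2$. The sum is invariant under reflection in each of these hyperplanes, so these poles cancel.

Call the monomial $\lambda_\rf(l_1)\lambda_\rg(l_2)$ \emph{admissible} if $l_1l_2$ is a square. In that case we always write
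\[
l=(l_1,l_2),\qquad l_i=lr_i^2,\qquad\ell=[l_1,l_2]=l(r_1r_2)^2 .
\]
For this monomial, $\cZ_0=1_{\ell=1}$, $\cZ_1(w)=1_{l_1=l_2}\zeta(1+2w)l^{-1/2-w}$, and
\begin{align}
\cZ_2(w_1,w_2)&=\zeta(1+2w_1)\zeta(1+2w_2)\sum_{m,n}\frac{D(l_1,m,n)D(l_2,m,n)}{m^{1/2+w_1}n^{1/2+w_2}}\notag\\
&=\frac{\zeta(1+2w_1)\zeta(1+2w_2)\zeta(1+w_1+w_2)}{(r_1r_2)^{1+w_1+w_2}\sqrt l}\sum_{t\mid l}t^{-w_1}(l/t)^{-w_2}.\label{eq:Z2}
\end{align}
Indeed, the divisors $d_i\mid l_i$ with $l_1/d_1^2=l_2/d_2^2$ are exactly $d_i=r_it$ with $t\mid l$. For a monomial, then, $\cM_j$ is holomorphic in $|\Re w_a|<3/2$, apart from simple poles along $w_a=\pm1/2$ when $\delta=0$.

Put $\cE=r_1r_2/K$ in cases (I) and (II), and $\cE=\ell^{1/4}N^{-1/2}$ in case (III).

\begin{prop}\label{prop:second}
Let $\Phi=\lambda_\rf(l_1)\lambda_\rg(l_2)$ be admissible with $\ell\le Q^{2\theta_0-\eta}$. For $|w_1|,|w_2|\le1/\cL$,
\[
\Eh\big[\xi(w_1)\xi(w_2)\lambda_f(l_1)\lambda_g(l_2)\big]=\langle\cM_2(w_1,w_2;\Phi)\rangle+O(Q^\eps\cE).
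\]
\end{prop}

The hypothesis implies $\ell\le K^{2-\eta}$ in (I) and (II). In (III) it implies $2\ell<N$ and $\ell/N\le\cE$ for large $N$. The proof occupies the next three sections. The lower moments are easier.

\begin{lemma}\label{lem:first}
Under the same hypothesis, $\Eh[\lambda_f(l_1)\lambda_g(l_2)]=\cM_0(\Phi)+O(Q^\eps\cE)$. If also $\ell\le Q^{\theta_0-\eta}$, then
\[
\Eh\big[\xi(0)\lambda_f(l_1)\lambda_g(l_2)\big]=\langle\cM_1(0;\Phi)\rangle+O\big(Q^\eps(\cE+\ell^{1/2}Q^{-1})\big).
\]
\end{lemma}

\begin{proof}
For the first claim take $m=n=1$ in \eqref{eq:pet}. In (I) and (II) the Bessel arguments are $o(K)$, and in (III) we use \eqref{eq:weil} and \eqref{eq:old}.

Let $G_1(u)=2e^{u^2}(1-4u^2)/u$. Both $\Psi=\xi$ and $\Psi=\cM_1$ are even, so
\[
\Psi(0)=\frac1{2\pi i}\int_{(1)}\Psi(u)G_1(u)\,du.
\]
Expanding $\xi(u)$ gives a sum over $m\le Q^{1+\eps}$, up to a negligible error. The part containing $\varsigma$ has length $N^\eps$ and is $O(N^{-1/2+\eps})$. Apply \eqref{eq:pet} twice with $n=1$. In (I) the Bessel arguments are $o(K)$. In (II) they are $O(K^{3/2})$, and Lemma \ref{lem:bessel}(1) applies. In (III) the terms other than the product of the diagonals give $O(\ell^{1/2}N^{-1+\eps})$, by \eqref{eq:weil} and \eqref{eq:old}. The product of the diagonals is the integral of $\gamma(u)\cZ_1(u)G_1(u)$. The other half of $\cM_1$ is $\gamma(-u)\cZ_1(-u)$, and its integral is $O(\ell^{1/2}Q^{-1})$.
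\end{proof}

A \emph{polynomial of length $Y$} is a sum $\Phi=\sum_{n\le Y}n^{-1/2}\Phi_n$, where each $\Phi_n$ is a linear combination of admissible monomials with $\ell\mid n$ whose coefficients have absolute sum $O(Q^\eps)$. By the Hecke relations and the divisor bound, lengths multiply under products. We evaluate $\Phi$ on the family by putting $(\rf,\rg)=(f,g)$.

\begin{corr}\label{cor:poly}
Let $\Phi$ be a polynomial of length $Y$, with $Y\le Q^{2\theta_0-\eta}$ if $j\in\{0,2\}$ and $Y\le Q^{\theta_0-\eta}$ if $j=1$. Let $|w_a|\le1/\cL$, with $w_1=0$ if $j=1$. Then
\[
\Eh\big[\xi(w_1)\cdots\xi(w_j)\Phi\big]=\langle\cM_j(w;\Phi)\rangle+O(Q^{-\eta/3}).
\]
\end{corr}

\begin{proof}
Sum the errors over $n\le Y$. Since $(r_1r_2)^2\mid n$, the term $\cE$ contributes $O(Q^\eps Y^{1/2}/K)$ in (I) and (II). It contributes $O(Q^\eps Y^{3/4}N^{-1/2})$ in (III). The extra term for $j=1$ contributes $O(YQ^{-1+\eps})$.
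\end{proof}

\section{Applying the Petersson formula}\label{sec:pet}

In this section we reduce Proposition \ref{prop:second} to the study of a product of Kloosterman sums. By the maximum principle we may assume that
\[
w_1=\beta+\alpha,\qquad w_2=\beta-\alpha,\qquad|\alpha|=1/\cL,\qquad|\beta|\le1/\cL .
\]
Put $\cX(w_1,w_2)=\gamma(w_1)\gamma(w_2)\cZ_2(w_1,w_2)$ and
\[
G(u)=\frac{2ue^{u^2-\beta^2}}{u^2-\beta^2}\prod_\pm\frac{(u\pm\alpha)^2-1/4}{(\beta\pm\alpha)^2-1/4}.
\]
The functions $\Psi(u)=\xi(u+\alpha)\xi(u-\alpha)$ and $\Psi(u)=\cM_2(u+\alpha,u-\alpha)$ are even, and $G$ cancels their poles in $|\Re u|\le1$. Since $G$ is odd, both satisfy
\begin{equation}\label{eq:afe}
\Psi(\beta)=\frac1{2\pi i}\int_{(1)}\Psi(u)G(u)\,du .
\end{equation}
Define
\[
V(x)=\frac1{2\pi i}\int_{(1)}G(u)\,x^{-u}\prod_\pm\gamma(u\pm\alpha)\zeta(1+2u\pm2\alpha)\,du .
\]
This is even in $\alpha$. Moving the contour shows that $V(x)\ll(Q^2/x)^A$ for every fixed $A>0$, small or large. The same bound holds after applying powers of $x\partial_x$ and $K\partial_k$.

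\begin{prop}\label{prop:pet}
The left side of Proposition \ref{prop:second} equals
\[
\Big\langle\frac1{2\pi i}\int_{(1)}\cX(u+\alpha,u-\alpha)G(u)\,du\Big\rangle+\cO+O(Q^\eps\cE),
\]
where
\begin{gather*}
\cO=4\pi^2\sum_{N\mid c_1,\,N\mid c_2}\frac1{c_1c_2}\sum_{m,n}T(l_1,m,n;c_1)T(l_2,m,n;c_2)\Big(\frac nm\Big)^\alpha F_{c_1,c_2}(mn),\\
F_{c_1,c_2}(x)=x^{-1/2}\big\langle i^{k_1+k_2}V(x)J_{k_1-1}(y_1)J_{k_2-1}(y_2)\big\rangle,\qquad y_i=\frac{4\pi\sqrt{l_ix}}{c_i}.
\end{gather*}
\end{prop}

\begin{proof}
For $N=1$, equation \eqref{eq:afe} reads
\begin{equation}\label{eq:afe2}
\xi(w_1)\xi(w_2)=\sum_{m,n}\frac{\lambda_f(m)\lambda_g(m)\lambda_f(n)\lambda_g(n)}{\sqrt{mn}}\Big(\frac nm\Big)^\alpha V(mn).
\end{equation}
For prime $N$ there are three more sums of this shape. They have coefficients $O(N^{-1/2})$, and $V(Nmn)$ or $V(N^2mn)$ in place of $V(mn)$. In these we restrict to $m,n\le N^{1+\eps}$ and separate the variables by writing $V$ as an integral over $\Re u=\eps$. By Cauchy-Schwarz and \eqref{eq:LS}, applied to $f$ for each $g$, they contribute $O(N^{-1/2+\eps})$.

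Now apply \eqref{eq:pet} to both forms in \eqref{eq:afe2}. By \eqref{eq:Z2}, the product of the terms $D$ gives the stated integral. The product of the terms $\Delta'$ gives $\cO$. In the other products we may take $mn\le Q^{2+\eps}$, and over this range
\begin{equation}\label{eq:easy}
\sum_{m,n}\frac{\mathfrak g\,D(l_i,m,n)}{\sqrt{mn}}\ll\frac{Q^\eps}{\sqrt{l_i}},\qquad\sum_{m,n}\frac{\mathfrak g^2}{\sqrt{mn}}\ll Q^{1+\eps}.
\end{equation}

In (I) all Bessel arguments are at most $K^{2-\eta/3}$, so the products $D\Delta'$ are negligible by Lemma \ref{lem:bessel}(1). In (II) the same lemma shows that $\langle i^{k_2}V(x)J_{k_2-1}(y)\rangle\ll K^{-2+\eps}y^{1/2+\eps}$. By \eqref{eq:weil} and \eqref{eq:easy}, the product $D(l_1,m,n)\Delta'(l_2,m,n)$ then contributes
\[
\ll l_1^{-1/2}l_2^{1/4}K^{-1+\eps}\ll Q^\eps\cE,
\]
and the same holds with the indices exchanged. In (III) we have $\Delta'\ll\mathfrak gN^\eps\cE$ and $\Delta^{\rm old}\ll\mathfrak gN^{-1+\eps}$. By \eqref{eq:easy}, every remaining product contributes $O(N^\eps\cE)$.
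\end{proof}

\section{Products of Kloosterman sums}\label{sec:kloos}

This section is devoted to the following evaluation of $\cO$.

\begin{prop}\label{prop:O}
We have $\cO=\langle\cP(\alpha)+\cP(-\alpha)\rangle+O(Q^\eps\cE)$, where
\begin{multline*}
\cP(\alpha)=4\pi^2i^{k_1+k_2}\zeta(1+2\alpha)\sum_{t\mid l}\frac1{(r_1r_2t)^{1+2\alpha}}\sum_{N\mid c}\frac{\varphi(c)}{c^2}\\
\times\int_0^\infty x^{\alpha-1/2}V(x)J_{k_1-1}\Big(\frac{4\pi\sqrt{lx}}{tc}\Big)J_{k_2-1}\Big(\frac{4\pi\sqrt{lx}}{tc}\Big)dx .
\end{multline*}
\end{prop}

We first split $\cO$ into polar terms and a dual sum, and then count the dual frequencies. The three families are treated in the last three subsections.

\subsection{A Voronoi formula}
Let $\operatorname{Li}(s,x)$ be the meromorphic continuation of $\sum_{m\ge1}e(mx)m^{-s}$, and put $\widetilde F(s)=\int_0^\infty F(t)t^{s-1}dt$.

\begin{lemma}\label{lem:vor}
For $F\in C_c^\infty(0,\infty)$ and rational $x,y$,
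\begin{multline*}
\sum_{m,n\ge1}e(mx+ny)\Big(\frac nm\Big)^\alpha F(mn)=1_{y\in\Z}\,\widetilde F(1+\alpha)\operatorname{Li}(1+2\alpha,x)\\
+1_{x\in\Z}\,\widetilde F(1-\alpha)\operatorname{Li}(1-2\alpha,y)+\sum_{\substack{a\in x+\Z,\ b\in y+\Z\\ ab\ne0}}\check F(a,b),
\end{multline*}
where, with $A=-2\pi ia$, $B=-2\pi ib$ and principal branches,
\[
\check F(a,b)=2A^\alpha B^{-\alpha}\int_0^\infty F(t)K_{2\alpha}\big(2A^{1/2}B^{1/2}\sqrt t\,\big)\,dt .
\]
\end{lemma}

\begin{proof}
The left side is $\frac1{2\pi i}\int_{(2)}\widetilde F(s)\operatorname{Li}(s+\alpha,x)\operatorname{Li}(s-\alpha,y)\,ds$. The function $\operatorname{Li}(s,x)$ is entire unless $x\in\Z$, in which case it is $\zeta(s)$. Moving to $\Re s=-1$ produces the two residues. On that line we use the formula of Hurwitz and Lipschitz,
\[
\operatorname{Li}(s,x)=\Gamma(1-s)\sum_{0\ne a\in x+\Z}(-2\pi ia)^{s-1}\qquad(\Re s<0).
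\]
The term $(a,b)$ is then $A^\alpha B^{-\alpha}\frac1{2\pi i}\int_{(2)}\widetilde F(1-z)\Gamma(z-\alpha)\Gamma(z+\alpha)A^{-z}B^{-z}dz$. For $\Re A,\Re B>0$ this equals the stated integral, by the Mellin transform of $K_{2\alpha}$. The equality extends to imaginary $A,B$ by continuity.
\end{proof}

Suppose that $F$ is supported on $t\asymp X$ and that
\begin{equation}\label{eq:shape}
F(t)=e(2\nu\sqrt t)F_0(t),\qquad(t\partial_t)^jF_0\ll YU^j,
\end{equation}
with $\nu\in\R$ and $U\ge1$. Suppose also that $X^{\pm1}$, $|\nu|$, $U$, $Y$ and the denominators of $x,y$ are at most $Q^{O(1)}$. For $\Re z\ge0$ we have $(z\partial_z)^j(e^zK_{2\alpha}(z))\ll\min(|z|^{-\eps},|z|^{-1/2})$. Repeated integration by parts in $\sqrt t$ shows that, up to a negligible error, the dual sum may be restricted to
\begin{equation}\label{eq:support}
\big|\sqrt{ab}-|\nu|\big|\le Q^\eps UX^{-1/2}.
\end{equation}
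Here $\sqrt{ab}$ is imaginary when $ab<0$. In this range the trivial estimate is
\begin{equation}\label{eq:size}
\check F(a,b)\ll Q^\eps XY(1+X|ab|)^{-1/4}.
\end{equation}

Open both sums $T$ in $\cO$ by the first expression in \eqref{eq:T}, and apply Lemma \ref{lem:vor}. The first polar term involves the mean value over $n$ of the product of the two sums. We compute it from the second expression in \eqref{eq:T}. The mean of $S(m_1,n;c)S(m_2,n;c')$ over $n$ is $1_{c=c'}S(m_1-m_2,0;c)$. Moreover
\[
\sum_{m\ge1}S(mj,0;c)m^{-s}=\zeta(s)\sum_{q\mid c}\mu(c/q)q^{1-s}(q,j)^s.
\]
So the first polar terms add up to
\begin{equation}\label{eq:polar}
4\pi^2\zeta(1+2\alpha)\sum_{d_1\mid l_1,\,d_2\mid l_2}\ \sum_{N\mid c}\frac{\widetilde F_{d_1c,d_2c}(1+\alpha)}{[d_1,d_2]^{1+2\alpha}c^2}\sum_{q\mid c}\mu(c/q)\frac{(q,j)^{1+2\alpha}}{q^{2\alpha}},
\end{equation}
where $j=[d_1,d_2](l_1/d_1^2-l_2/d_2^2)\in\Z$. The terms with $j=0$ are those with $d_i=r_it$ and $t\mid l$, and their sum is $\langle\cP(\alpha)\rangle$. Since $T$ is symmetric in $m$ and $n$, the second polar terms give \eqref{eq:polar} with $-\alpha$ in place of $\alpha$.

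To justify this use of the lemma, fix a large constant $B_0$. Restrict to $c_1,c_2\le Q^{B_0}$, and cut $F_{c_1,c_2}$ smoothly into $O(\cL)$ pieces supported on $x\asymp X$, where $Q^{-B_0}\le X\le Q^{2+\eps}$. By \eqref{eq:weil}, the bound $J_{k-1}(y)\ll\min(1,y)$ and the decay of $V$, what we discard is $O(Q^{-10})$, both in $\cO$ and in \eqref{eq:polar}. Any negligible summand of a piece may likewise be removed before the lemma is applied and restored afterwards in \eqref{eq:polar}.

It remains to show, for each piece $F$, that the dual sum and the polar terms with $j\ne0$ contribute $O(Q^\eps\cE)$. From now on, $y_i$ is evaluated at some $x\asymp X$.

\subsection{Counting dual frequencies}
For given $c_1,c_2$, the dual sum runs over the residues $u_i,v_i$ modulo $c_i$ with $u_iv_i\equiv l_i\ (c_i)$, and over the nonzero rationals
\begin{equation}\label{eq:ab}
a\equiv\frac{u_1}{c_1}+\frac{u_2}{c_2},\qquad b\equiv\frac{v_1}{c_1}+\frac{v_2}{c_2}\pmod1 .
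\end{equation}
The \emph{multiplicity} of $(a,b)$ is the number of $(u_1,v_1,u_2,v_2)$ satisfying these conditions. Note that $|ab|\ge[c_1,c_2]^{-2}$. By the divisor bound, each value of $ab$ in the range \eqref{eq:support} comes from $O(Q^\eps)$ pairs $(a,b)$.

\begin{lemma}\label{lem:count}
Write $c_i=Nb_i$ and $q=(b_1,b_2)$.
\begin{enumerate}
\item Every pair $(a,b)$ satisfies $ab\in l_1/c_1^2+l_2/c_2^2+(c_1c_2)^{-1}\Z$.
\item The multiplicity is at most $Nq(q,l_1)$.
\item If $N$ is prime and $N\nmid b_1b_2$, the multiplicity is at most $2q(q,l_1)$, unless both $a$ and $b$ lie in $(b_1b_2)^{-1}\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose representatives for which \eqref{eq:ab} holds with equality. Then
\[
ab=\frac{u_1v_1}{c_1^2}+\frac{u_2v_2}{c_2^2}+\frac{u_1v_2+u_2v_1}{c_1c_2},
\]
and $u_iv_i/c_i^2\in l_i/c_i^2+c_i^{-1}\Z$. This is (1).

Given $(a,b)$, the pair $(u_1,v_1)$ determines $(u_2,v_2)$, and it is itself determined modulo $c_1/(Nq)$. There are at most $Nq$ choices for $u_1$. For each of them, the congruence $u_1v_1\equiv l_1\ (c_1)$ leaves at most $(u_1,Nq)$ choices for $v_1$. If there is a solution, this gcd divides $(l_1,Nq)=(l_1,q)$. This is (2).

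For (3), the same argument leaves at most $q(q,l_1)$ choices for $(u_1,v_1)$ modulo $b_1$. Put $a'=Nb_1b_2a$, $b'=Nb_1b_2b$ and $u=b_2u_1$. Modulo $N$ we have $b_1u_2\equiv a'-u$ and $b'\equiv b_2v_1+b_1v_2$, so
\[
b'u(a'-u)\equiv l_1b_2^2(a'-u)+l_2b_1^2u\pmod N .
\]
Unless $a'\equiv b'\equiv0\ (N)$, this is a nontrivial equation of degree at most two in $u$. Each solution determines $(u_1,v_1)$ modulo $N$.
\end{proof}

\subsection{Family (I)}
Since $J_n(-y)=(-1)^nJ_n(y)$, the average over even weights in $F$ is a multiple of $C(y_1,y_2)-C(y_1,-y_2)$. Here $C$ is as in Lemma \ref{lem:bessel}, with a function $H$ which incorporates $V(x)$. We have
\[
\Big|\frac1{y_1}\pm\frac1{y_2}\Big|=\frac{|r_2c_1\pm r_1c_2|}{4\pi\sqrt{\ell x}},\qquad4\pi\sqrt{\ell x}\le K^{2-\eta/3}.
\]
By Lemma \ref{lem:bessel}(2) we may always remove $C(y_1,-y_2)$, and we may remove $C(y_1,y_2)$ unless $c_i=r_ic$ for some integer $c$. In particular, the polar terms with $j\ne0$ are negligible.

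If $c_i=r_ic$, then $y_1=y_2=4\pi\sqrt{lx}/c$, and we may assume that this is $\gg K$. By Lemma \ref{lem:bessel}(3), the condition \eqref{eq:shape} holds with $\nu=0$ and $U=1$. But every dual frequency has
\[
X|ab|\ge\frac X{(r_1r_2c)^2}\gg\frac{K^2}\ell\ge K^\eta .
\]
So \eqref{eq:support} is never satisfied, and the dual sum is negligible.

\subsection{Family (II)}
Apply Lemma \ref{lem:bessel}(1) to $k_1$ and then to $k_2$. This writes $F$ as a sum of four functions of the form \eqref{eq:shape}, with
\[
\nu=\pm\frac{\sqrt l\,(r_1c_2\pm r_2c_1)}{c_1c_2},\qquad U=1,\qquad Y=\frac{Q^\eps}{\sqrt{Xy_1y_2}}\asymp\frac{Q^\eps}X\Big(\frac{c_1c_2}{lr_1r_2}\Big)^{1/2}.
\]
They are negligible unless $y_1,y_2\ge K^{2-\eps}$. So we may assume that
\[
c_i\le r_iC_0,\qquad C_0=\sqrt{lX}\,K^{-2+\eps}\ll\sqrt l\,K^\eps .
\]
If $\nu\ne0$, then $|\nu|\sqrt X\ge\sqrt{lX}/(r_1r_2C_0^2)\gg K^{2-\eps}\ell^{-1/2}\ge K$, and the Mellin transforms at $1\pm\alpha$ are negligible. In the polar terms with $j\ne0$ all four values of $\nu$ are nonzero, so these terms are negligible.

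In the dual sum, \eqref{eq:support} gives
\[
c_1c_2|ab-\nu^2|\ll Q^\eps c_1c_2\big(|\nu|X^{-1/2}+X^{-1}\big)\ll lr_1r_2K^{-2+\eps}=o(1).
\]
Since $\nu^2=l_1/c_1^2+l_2/c_2^2\pm2lr_1r_2/(c_1c_2)$, the left side is an integer by Lemma \ref{lem:count}(1). Hence $ab=\nu^2$, and in particular $\nu\ne0$. By \eqref{eq:size} and Lemma \ref{lem:count}(2), the dual sum contributes
\[
\ll\frac{Q^\eps}{(lr_1r_2)^{1/2}(lX)^{1/4}}\sum_\pm\sum_{\substack{c_i\le r_iC_0\\ r_1c_2\pm r_2c_1\ne0}}\frac{q(q,l_1)}{|r_1c_2\pm r_2c_1|^{1/2}},\qquad q=(c_1,c_2).
\]
For fixed $q$ and $c_1$, the numbers $(r_1c_2\pm r_2c_1)/q$ are distinct nonzero integers, and there are at most $r_2C_0/q$ of them. So the inner sum is
\[
\ll\sum_{q\le r_1C_0}q^{1/2}(q,l_1)\,\frac{r_1C_0}q\Big(\frac{r_2C_0}q\Big)^{1/2}\ll Q^\eps r_1r_2^{1/2}C_0^{3/2}.
\]
The total is $\ll r_1^{1/2}X^{1/2}K^{-3+\eps}\ll Q^\eps\cE$.

\subsection{Family (III)}
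If $j\ne0$, then $0<|r_1d_2\pm r_2d_1|\le2\ell<N$, so $N\nmid j$. Also $\widetilde F(1\pm\alpha)\ll N^{1+\eps}$. Writing $c=Nb$ in \eqref{eq:polar}, we see that the polar terms with $j\ne0$ are $O(N^{-1+\eps})$.

The weights are fixed, so \eqref{eq:shape} holds with
\[
\nu=0,\qquad U=1+y_1+y_2,\qquad Y=N^\eps X^{-1/2}\min(y_1,y_1^{-1/2})\min(y_2,y_2^{-1/2}).
\]
Since $\min(y,y^{-1/2})(1+y)^{3/2}\ll y$, we have
\begin{equation}\label{eq:YU}
c_1c_2YU^{3/2}\ll N^\eps X^{-1/2}c_1c_2y_1y_2\ll\ell N^{1+\eps}.
\end{equation}
Consider a set of pairs $(a,b)$ of multiplicity at most $\mathfrak m$ whose products lie in a coset of $D_0^{-1}\Z$. By \eqref{eq:support} and \eqref{eq:size}, the sum of $\check F(a,b)$ over this set, counted with multiplicity, is
\begin{equation}\label{eq:AP}
\ll N^\eps\mathfrak m\,Y\big(X+D_0U^{3/2}\big).
\end{equation}

Suppose first that $N\nmid b_1b_2$. For the pairs which are not exceptional in Lemma \ref{lem:count}(3), take $\mathfrak m=2q(q,l_1)$ and $D_0=c_1c_2$. As $X\le N^\eps c_1c_2$, the bound \eqref{eq:YU} shows that \eqref{eq:AP} is $O(q(q,l_1)\ell N^{1+\eps})$.

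For the exceptional pairs we take $\mathfrak m=Nq(q,l_1)$. Their products differ by elements of
\[
(b_1b_2)^{-2}\Z\cap(N^2b_1b_2)^{-1}\Z=(b_1b_2)^{-1}\Z,
\]
so we may take $D_0=b_1b_2$. These pairs have $|ab|\ge(b_1b_2)^{-2}$, so by \eqref{eq:support} they occur only if $\sqrt X\le N^\eps b_1b_2U$. In that case $NX\ll N^\eps c_1c_2U$, and \eqref{eq:AP} is again $O(q(q,l_1)\ell N^{1+\eps})$.

If $N\mid b_1b_2$, we use Lemma \ref{lem:count}(2) with $D_0=c_1c_2$, and lose a factor $N$. Altogether the dual sum contributes
\[
\ll\ell N^{-1+\eps}\sum_{b_1,b_2\le N^{B_0}}\frac{q(q,l_1)}{b_1b_2}\big(1+N1_{N\mid b_1b_2}\big)\ll\ell N^{-1+\eps}\ll N^\eps\cE .
\]
This proves Proposition \ref{prop:O}.\qed

\section{Evaluating the polar terms}\label{sec:polar}

In this section we compute $\cP(\alpha)$ and finish the proof of Proposition \ref{prop:second}. The Weber-Schafheitlin integral \cite[Section 13.41]{Wat} states that for $0<\Re w<\kappa$,
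\[
\int_0^\infty J_{k_1-1}(y)J_{k_2-1}(y)\frac{dy}{y^{2w}}=\frac{2^{-2w}\Gamma(2w)\Gamma(\kappa-w)}{\Gamma(\frac{1+\delta}2+w)\Gamma(\frac{1-\delta}2+w)\Gamma(\kappa+w)}.
\]
The weights are even, so the reflection formula gives
\[
\frac1{\Gamma(\frac{1-\delta}2+w)}=i^{k_1+k_2}\,\frac{\cos\pi w}\pi\,\Gamma\Big(\frac{1+\delta}2-w\Big).
\]
We also have $\zeta(1-2w)=2(2\pi)^{-2w}\cos(\pi w)\Gamma(2w)\zeta(2w)$. Substituting $y=4\pi\sqrt{lx}/(tc)$ and combining these three formulas, we obtain
\begin{multline}\label{eq:WS}
4\pi^2i^{k_1+k_2}\int_0^\infty J_{k_1-1}\Big(\frac{4\pi\sqrt{lx}}{tc}\Big)J_{k_2-1}\Big(\frac{4\pi\sqrt{lx}}{tc}\Big)\frac{dx}{x^{1/2+w}}\\
=\Big(\frac l{t^2c^2}\Big)^{w-1/2}N^{2w}\,\frac{\gamma(-w)\zeta(1-2w)}{\gamma(w)\zeta(2w)}.
\end{multline}
For $\Re w>1/2$, comparing Euler products gives
\begin{equation}\label{eq:csum}
N^{2w}\sum_{N\mid c}\frac{\varphi(c)}{c^{1+2w}}=E_N(w)\frac{\zeta(2w)}{\zeta(1+2w)},
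\end{equation}
where $E_1=1$, and $E_N(w)=(1-N^{-1})/(1-N^{-1-2w})$ for prime $N$.

Insert the definition of $V$ into $\cP(\alpha)$ and put $w=u-\alpha$. Since $\kappa\ge3/2$, everything converges absolutely on $\Re u=1$. Equations \eqref{eq:WS} and \eqref{eq:csum} replace the factor $\gamma(w)\zeta(1+2w)$ of $V$ by $E_N(w)\gamma(-w)\zeta(1-2w)(l/t^2)^{w-1/2}$. Comparing with \eqref{eq:Z2}, we find that
\[
\cP(\alpha)=\frac1{2\pi i}\int_{(1)}E_N(u-\alpha)\,\cX(u+\alpha,\alpha-u)\,G(u)\,du .
\]
On this line $\cX(u+\alpha,\alpha-u)\ll Q^\eps\ell^{1/2}e^{O(|u|)}$. So in (III) we may replace $E_N$ by $1$, with an error $O(\ell^{1/2}N^{-1+\eps})$.

The function $\cX$ is symmetric. By Propositions \ref{prop:pet} and \ref{prop:O}, the second moment is therefore
\[
\Big\langle\frac1{2\pi i}\int_{(1)}\big(\cM_2(u+\alpha,u-\alpha)-\cX(-u-\alpha,\alpha-u)\big)G(u)\,du\Big\rangle+O(Q^\eps\cE).
\]
By \eqref{eq:Z2}, the subtracted term contributes $O(\ell^{1/2}Q^{-2+\eps})$, which is $O(Q^\eps\cE)$. By \eqref{eq:afe}, the first term gives $\langle\cM_2(w_1,w_2)\rangle$. This proves Proposition \ref{prop:second}.\qed

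\section{The mollifier}\label{sec:moll}

In this section we work in the random model. Define $\mu_{\rf\ot\rg}$ by $\prod_pL_p(s)^{-1}=\sum\mu_{\rf\ot\rg}(n)n^{-s}$. Fix $0<\theta<\theta_0$ and a real function $P\in C_c^\infty(\R)$ vanishing on $[\theta,\infty)$, and put
\[
M=\sum_n\frac{\mu_{\rf\ot\rg}(n)}{\sqrt n}P\Big(\frac{\log n}{\cL}\Big).
\]
By \eqref{eq:Lp}, this is a polynomial of length $Q^\theta$. Let $\mathcal I$ be the set of primes with $\cL<p\le Q^{1/(\log\cL)^2}$, and put
\[
\cS=\sum_{p\in\mathcal I}\frac{a_p}{\sqrt p},\qquad\sigma^2=\sum_{p\in\mathcal I}\frac1p=\log\cL-3\log\log\cL+O(1).
\]
Let $\Phi_0$ be a polynomial in finitely many of the $\lambda_\rf(p^2)$ and $\lambda_\rg(p^2)$, independent of $Q$. The constants $m_1,m_2$ below are the usual ones for a symplectic family; compare \cite{Sou,CS,Kha}.

\begin{prop}\label{prop:moll}
Let $i,j\in\{0,1,2\}$. Uniformly for $|z|\le4$ and $|w_a|\le1/(4\cL)$,
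\begin{equation}\label{eq:upper}
\cM_j(w;M^i\Phi_0e^{z\cS})\ll\cL^{(j-i)(j-i+1)/2}\big|e^{\sigma^2(z^2/2+(j-i)z)}\big|,
\end{equation}
and
\begin{equation}\label{eq:asym}
\cM_j(0;M^j\Phi_0e^{z\cS})=e^{\sigma^2z^2/2}\big(m_j\,\E\Phi_0+o(1)\big),
\end{equation}
where $m_0=1$, $m_1=P(0)-P'(0)$ and $m_2=m_1^2+\frac13\int_0^\infty P''(x)^2dx$.
\end{prop}

\begin{proof}
As in \cite[Appendix D]{GT}, write $P(x)=\int_\R\psi(t)e^{-s(t)x}dt$, where $s(t)=1+\sqrt{-1}\,t$ and $\psi$ is a Schwartz function. Then for every $Y\ge Q$,
\[
M=\int_\R\psi(t)\prod_{p\le Y}L_p(\tfrac12+u)^{-1}dt,\qquad u=s(t)/\cL .
\]
We use variables $t_b,u_b$ for the $i$ copies of $M$. Let $b_p=\tr(\rf_p^2)\tr(\rg_p^2)$. For $\Re w\ge-1/20$,
\[
\log L_p(\tfrac12+w)=a_pp^{-1/2-w}+\tfrac12b_pp^{-1-2w}+O(p^{-5/4}).
\]
We have $\E a_p=0$ and $\E a_p^2=\E b_p=1$. So at a prime not involved in $\Phi_0$, the local expectation is
\[
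1+\frac1{2p}\Big(\Big(\sum_ap^{-w_a}-\sum_bp^{-u_b}+z1_{p\in\mathcal I}\Big)^2+\sum_ap^{-2w_a}-\sum_bp^{-2u_b}\Big)+O(p^{-5/4}).
\]

Take $w_a=v_a/\cL$ with $|v_1|=1/4$ and $|v_2|=1/2$, so that $\Re(w_a+u_b)\ge1/(2\cL)$. Once $\prod_{a\le a'}\zeta(1+w_a+w_{a'})$ is factored out, the remaining Euler product converges absolutely, and we may let $Y\to\infty$. This gives
\begin{multline}\label{eq:euler}
\cZ_j(w;M^i\Phi_0e^{z\cS})=\int_{\R^i}\mathcal A\,\frac{\prod_{a\le a'}\zeta(1+w_a+w_{a'})\prod_{b<b'}\zeta(1+u_b+u_{b'})}{\prod_{a,b}\zeta(1+w_a+u_b)}\\
\times\exp\Big(\sum_{p\in\mathcal I}\frac1p\Big(\frac{z^2}2+z\sum_ap^{-w_a}-z\sum_bp^{-u_b}\Big)\Big)\prod_b\psi(t_b)\,dt_b .
\end{multline}
Here $\mathcal A$ is a bounded factor from the primes in $\Phi_0$ times a product of factors $1+O(p^{-5/4})$. If $i=j$, then at $w=u=0$ the factors $L_p^{\pm1}$ cancel, and so do the local zeta factors. The primes in $\mathcal I$ tend to infinity, so in that case $\mathcal A\to\E\Phi_0$ for fixed $t$.

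Each zeta factor in the numerator is $O(\cL)$, and $\zeta(1+w_a+u_b)^{-1}\ll(1+|t_b|)^2/\cL$. The sum $\sum_{p\in\mathcal I}|p^{-u_b}-1|/p$ is $O(\log(2+|t_b|))$ and tends to $0$ for fixed $t_b$. The corresponding sums with $w_a$ also tend to $0$. These estimates and the maximum principle for $\cM_j$ prove \eqref{eq:upper}.

For $i=j$ they allow us to apply dominated convergence to \eqref{eq:euler}, using $\zeta(1+s)\sim1/s$. We write $1/(s(t_1)+s(t_2))=\int_0^\infty e^{-(s(t_1)+s(t_2))x}dx$. The result is
\[
\cZ_j=e^{\sigma^2z^2/2}\big(I_j(v)\,\E\Phi_0+o(1)\big),
\]
where $I_0=1$, $I_1=(v_1P(0)-P'(0))/(2v_1)$, and
\[
I_2=\frac1{4v_1v_2(v_1+v_2)}\int_0^\infty\big(P''-(v_1+v_2)P'+v_1v_2P\big)^2dx .
\]
Also $\gamma(v/\cL)\to e^v$. By Cauchy's formula, \eqref{eq:asym} holds with $m_j$ equal to the value at $v=0$ of $\sum_\pm e^{\pm v_1\cdots\pm v_j}I_j(\pm v)$.

For $j=1$ this sum is $P(0)\cosh v_1-P'(0)\sinh(v_1)/v_1$, which gives $m_1$. For $j=2$, integration by parts shows that the integral in $I_2$ equals
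\begin{multline*}
\int_0^\infty\big(P''^2+(v_1^2+v_2^2)P'^2+v_1^2v_2^2P^2\big)dx\\
+(v_1+v_2)P'(0)^2-2v_1v_2P(0)P'(0)+v_1v_2(v_1+v_2)P(0)^2 .
\end{multline*}
After we sum over the signs and put $v=0$, these four terms contribute $\frac13\int_0^\infty P''^2$, $P'(0)^2$, $-2P(0)P'(0)$ and $P(0)^2$. Their sum is $m_2$.
\end{proof}

We now choose $P$. Put
\[
\varkappa=1-2m_1+m_2=(1-m_1)^2+\frac13\int_0^\theta P''(x)^2dx,
\]
and note that $m_1=\int_0^\theta(1+x)P''(x)\,dx$. The function $P''=3(1+\theta)^{-3}(1+x)$ on $[0,\theta]$ would give $\varkappa=(1+\theta)^{-3}$. We approximate it in $L^2$ by functions in $C_c^\infty(0,\theta)$ and take $\theta$ close to $\theta_0$. Thus
\begin{equation}\label{eq:opt}
\varkappa\ \text{can be taken arbitrarily close to}\ (1+\theta_0)^{-3}=1-c_0 .
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:KS}}\label{sec:proofs}

In this section we pass from the harmonic average to the natural count and deduce the results of the introduction.

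\subsection{Removing the harmonic weights}
Take $h(t)=t^2h_0(t)$ in (I) and $h(t_1,t_2)=t_1t_2h_0(t_1,t_2)$ in (II). Here $0\le h_0\le1$ is a smooth approximation to the indicator function of $(0,1)$ or of $\{1>t_1>t_2>0\}$, with compact support in that set. Let $\PP_0$ be the probability measure on pairs which is proportional to $h_0$. In (III) put $\PP_0=\PP$. We have $|H_k^*(N)|\sim(k-1)N/12$, and our statements are symmetric in $f$ and $g$. So it suffices to prove them with $\PP_0$ in place of $\PP$, for each $h_0$.

The next lemma follows the approach of \cite{KM}, in the form used in \cite{WW}.

\begin{lemma}\label{lem:weights}
For every $\eps_0>0$ there is a fixed polynomial $\Phi_0\ge0$, as in Section \ref{sec:moll}, such that for large $Q$ and every set $\mathcal B$ of pairs,
\[
\big|\PP_0(\mathcal B)-\Eh[\Phi_01_{\mathcal B}]\big|\le\eps_0 .
\]
In particular $|\E\Phi_0-1|\le\eps_0$, and $\Eh[1_{\mathcal B}]\to0$ implies $\PP_0(\mathcal B)\to0$.
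\end{lemma}

\begin{proof}
Let $Z(s,f)=\sum\lambda_f(n^2)n^{-s}=L(s,\sym^2f)/\zeta^{(N)}(2s)$, where $\zeta^{(N)}$ omits the Euler factors at primes dividing $N$. By \cite[Lemma 2.5]{ILS}, $\omega_f\sim12/((k-1)NZ(1,f))$. Hence
\[
\PP_0(\mathcal B)=(1+o(1))\,\Eh\big[Z(1,f)Z(1,g)1_{\mathcal B}\big].
\]
We have
\[
Z(1,f)=\sum_n\frac{\lambda_f(n^2)}ne^{-n/Y}-\frac1{2\pi i}\int_{(-1/2)}Z(1+s,f)\Gamma(s)Y^sds .
\]
In (I) and (II) take $Y=K^{3/2}$. The convexity bound shows that the integral is $O(K^{-1/4+\eps})$. In (III) take $Y=N^{1/2}$. Iwaniec and Michel \cite{IM} proved that
\[
\sum_{f\in H_k^*(N)}|L(\tfrac12+it,\sym^2f)|^2\ll(2+|t|)^{O(1)}N^{1+\eps},
\]
and $\omega_f\ll N^{-1+\eps}$ by \cite{HL}. So the integral has harmonic mean square $O(N^{-1/2+\eps})$.

By \eqref{eq:LS}, a dyadic block $n\asymp Y_0$ of the sum has mean square $O(Y_0^{-1}+Y_0^{1+\eps}K^{-2})$ in (I) and (II), and $O(Y_0^{-1}+Y_0^{1+\eps}N^{-1})$ in (III). The terms with $n>Y^{1+\eps}$ are negligible. For fixed $y$ put $W_y(f)=\sum_{n\le y}\lambda_f(n^2)/n$. It follows that
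\[
\limsup\ \Eh\big[(Z(1,f)-W_y(f))^2\big]\ll1/y,\qquad\Eh\big[Z(1,f)^2\big]\ll1,
\]
and likewise for $g$. Since $Z(1,f)Z(1,g)>0$, this product differs from $|W_y(f)W_y(g)|$ by $O(y^{-1/2})+o(1)$ in harmonic mean. The latter is a continuous function of the numbers $\lambda_f(p^2),\lambda_g(p^2)\in[-1,3]$ with $p\le y$. We take $y$ large and approximate it uniformly by a nonnegative polynomial.
\end{proof}

\subsection{Non-vanishing}
Write $L=L(1/2,f\ot g)=\xi(0)$. For each fixed $n$, the power $\cS^n$ is a polynomial of length $Q^{o(1)}$. Apply Corollary \ref{cor:poly}, and extract Taylor coefficients from \eqref{eq:asym} by Cauchy's formula on $|z|=1/\sigma$. This gives
\[
\Eh\big[(LM)^j\,\Phi_0\,(\cS/\sigma)^n\big]\longrightarrow m_j\,\E\Phi_0\int_\R x^n\,d\cN(x)\qquad(j=0,1,2).
\]
The weights $\Phi_0$ and $(1-LM)^2\Phi_0$ are nonnegative. By the method of moments, for every interval $\mathcal J$,
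\[
\Eh\big[\Phi_01_{\cS/\sigma\in\mathcal J}\big]\to\E\Phi_0\,\cN(\mathcal J),\qquad\Eh\big[(1-LM)^2\Phi_01_{\cS/\sigma\in\mathcal J}\big]\to\varkappa\,\E\Phi_0\,\cN(\mathcal J).
\]
Fix $0<\tau<1$. If $|LM|\le\tau$, then $(1-LM)^2\ge(1-\tau)^2$. Letting $\eps_0\to0$ in Lemma \ref{lem:weights}, we obtain
\begin{equation}\label{eq:key}
\begin{gathered}
\PP_0(\cS/\sigma\in\mathcal J)\to\cN(\mathcal J),\\
\liminf\ \PP_0\big(|LM|>\tau,\ \cS/\sigma\in\mathcal J\big)\ge\Big(1-\frac\varkappa{(1-\tau)^2}\Big)\cN(\mathcal J).
\end{gathered}
\end{equation}
By \eqref{eq:opt}, the constant in parentheses can be made arbitrarily close to $c_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim is \eqref{eq:key} with $\mathcal J=\R$. For the second, apply Corollary \ref{cor:poly} and \eqref{eq:upper} with $(w_1,w_2)=(w,\overline w)$. They show that $\Eh[|\xi(w)M|^2]\ll1$ on the circle $|w|=1/(4\cL)$. By Cauchy's formula,
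\[
\Eh\Big[\sup_{|w|\le\eta_Q/\cL}|\xi(w)-\xi(0)|^2M^2\Big]\ll\eta_Q^2\to0 .
\]
Outside a set of $\PP_0$-measure $o(1)$, the inequality $|LM|>\tau$ therefore implies $|\xi(w)M|>\tau/2$ on the whole disc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cond}]
For each fixed $\delta\ge0$, the pairs with $k_1-k_2=\delta$ and $R\le X$ form a family of type (I). The family with $\delta=0$ has $\gg X^{3/2}$ members. If $\delta>0$, then $k_1+k_2\le\sqrt X/\delta$, so there are $O(X^{3/2}\delta^{-3})$ members. Hence the pairs with $|k_1-k_2|>\delta_0$ make up a proportion $O(\delta_0^{-2})$. Apply Theorem \ref{thm:main} for each $\delta\le\delta_0$, and let $\delta_0\to\infty$.
\end{proof}

\subsection{Distribution of the central values}
We compare $L$ and $M$ with $e^{\pm\cS}$ by means of truncated exponentials, as in \cite{RS1}. Central limit theorems for measures weighted by mollified central values appear in \cite{BELP}.

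\begin{proof}[Proof of Theorem \ref{thm:KS}]
Let $J=2\lceil50\log\cL\rceil$ and $E_J(t)=\sum_{n\le J}t^n/n!$. Since $J$ is even, $E_J>0$ on $\R$. Also $E_J(t)\ge e^t/2$ for $|t|\le J/10$. The polynomials $E_J(\pm2\cS)$ have length $Q^{O(1/\log\cL)}$, and their coefficients are $Q^{o(1)}$, so Corollary \ref{cor:poly} applies to them.

The functions $\cM_2(0;e^{z\cS})$ and $\cM_0(M^2e^{z\cS})$ are entire in $z$, and by \eqref{eq:upper} they are $O(\cL^{19})$ on $|z|=4$. At $z=\pm2$ they therefore differ from their Taylor polynomials of degree $J$ by $O(\cL^{19}2^{-J})=O(\cL^{-50})$. Using \eqref{eq:upper} at $z=-2$ and at $z=2$, we get
\begin{align*}
\Eh\big[L^2E_J(-2\cS)\big]&\ll\cL^3e^{-2\sigma^2}\ll\cL(\log\cL)^6,\\
\Eh\big[M^2E_J(2\cS)\big]&\ll\cL e^{-2\sigma^2}\ll\cL^{-1}(\log\cL)^6 .
\end{align*}
By \eqref{eq:key}, $|\cS|\le\log\cL$ outside a set of $\PP_0$-measure $o(1)$. Markov's inequality and Lemma \ref{lem:weights} now show that, outside such a set,
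\begin{align*}
\log|L|&\le\cS+\tfrac12\log\cL+4\log\log\cL,\\
\log|M|&\le-\cS-\tfrac12\log\cL+4\log\log\cL .
\end{align*}

Recall that $\sigma^2\sim\log\cL=\log\log Q$. The first inequality says that $\mathcal T\le(1+o(1))\cS/\sigma+o(1)$, and the upper bound in the theorem follows from the first part of \eqref{eq:key}. If moreover $|LM|>\tau$, the second inequality gives the reverse estimate, so that $\mathcal T=(1+o(1))\cS/\sigma+o(1)$. The lower bound follows from the second part of \eqref{eq:key}, applied to closed intervals $\mathcal J$ which exhaust $(a,b)$.
\end{proof}

\begin{thebibliography}{CFKRS}

\bibitem[BF]{BF} O. Balkanova and D. Frolenkov, \emph{Non-vanishing of symmetric square $L$-functions in the weight aspect}, arXiv:2609.09942.

\bibitem[BELP]{BELP} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, J. Eur. Math. Soc. 27 (2025).

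\bibitem[BKV]{BKV} V. Bykovsky, N. Kuznetsov and A. Vinogradov, \emph{Generalized summation formula for inhomogeneous convolution}, in Automorphic functions and their applications (Khabarovsk, 1988), 1990.

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem[CS]{CS} J. B. Conrey and N. C. Snaith, \emph{Applications of the $L$-functions ratios conjectures}, Proc. London Math. Soc. 94 (2007), 594--646.

\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem[HT]{HT} A. Hamieh and N. Tanabe, \emph{Non-vanishing of Rankin-Selberg convolutions for Hilbert modular forms}, arXiv:1806.04749.

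\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994), 161--181.

\bibitem[Iwa]{Iwa} H. Iwaniec, \emph{Topics in classical automorphic forms}, Graduate Studies in Mathematics 17, AMS, 1997.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem[IM]{IM} H. Iwaniec and P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. 26 (2001), 465--482.

\bibitem[KaS]{KaS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem[KeS]{KeS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000), 91--110.

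\bibitem[Kha]{Kha} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. London Math. Soc. 100 (2010), 736--762.

\bibitem[KM]{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999), 503--542.

\bibitem[KMV]{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Rankin-Selberg $L$-functions in the level aspect}, Duke Math. J. 114 (2002), 123--191.

\bibitem[LS]{LS} D. Lesesvre and A. I. Suriajaya, \emph{A connection between low-lying zeros and central values of $L$-functions}, arXiv:2605.12688.

\bibitem[Li]{Li} W. Li, \emph{$L$-series of Rankin type and their functional equations}, Math. Ann. 244 (1979), 135--166.

\bibitem[RS1]{RS1} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

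\bibitem[RS2]{RS2} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. 214 (2024), 481--497.

\bibitem[Sha]{Sha} A. Shashkov, \emph{Low lying zeros of Rankin-Selberg $L$-functions}, arXiv:2308.16302.

\bibitem[Sou]{Sou} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000), 447--488.

\bibitem[WW]{WW} H. Wang and X. Wang, \emph{Second moments and non-vanishing of Rankin--Selberg $L$-functions in the weight aspect}, arXiv:2611.41521.

\bibitem[Wat]{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
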